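\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EN}{\mathbb{E}_N}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Minimax rate for partially observed Hawkes processes]{The minimax rate for a partially observed interacting system of Hawkes processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $N$ subcritical Hawkes processes with mean field interaction along a Bernoulli($p$) random graph. The baseline rate and the kernel are unknown, and only $K$ of the processes are observed, up to time $t$. For all $K\le N$ and $1\le t\le N^2$, we prove that the minimax risk for estimating $p$ has order
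$$\min\Big\{1,\ \frac1{\sqrt K}+\frac N{t\sqrt K}+\frac{N^{1/2}}{K^{3/4}t^{1/4}},\ \frac{N^2}{Kt}\Big\},$$
without logarithmic factors, under a third moment condition on the kernel. If the kernel is also bounded, the third term of the sum is capped at $K^{-1/3}$. This improves a theorem of Liu and disproves the optimality of the rate suggested there by Gaussian toy models. Our lower bound holds in the Hawkes model itself.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Motivation}
Hawkes processes describe events that trigger further events, such as spikes of neurons or messages in a social network. In fixed dimension, their kernels can be recovered from first and second order statistics, see Bacry and Muzy \cite{BM}. A large network is usually recorded only in part, and a more realistic aim is then the density of its connections.

Delattre and Fournier \cite{DF} introduced this problem for $N$ processes on a Bernoulli($p$) graph. Observing all of them, they estimate $p$ at rate $N^{-1/2}+N^{1/2}/t$, up to a small power of $t$, in the subcritical case. Liu \cite{L} observes only $K$ processes. If the kernel has a moment of order $q>3$, then \cite[Theorem 2.3]{L} gives the rate
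\begin{equation}\label{old}
\frac1{\sqrt K}+\frac N{t\sqrt K}+\frac N{K\sqrt{t^{1-4/(q+1)}}}
\end{equation}
outside an event of probability $CNe^{-cK}$. Central limit theorems for the same estimator are proved in \cite{L2} and by Liu, Xu and Zhang \cite{LXZ}. Chevallier, L\"ocherbach and Ost \cite{CLO} treat the analogous problem for binary chains. Optimality is discussed in \cite{DF,L,CLO} through simplified models. In particular, \cite[Section 4]{L} suggests that \eqref{old} with $q=\infty$ cannot be improved.

\subsection{Model}
Individual $j$ influences individual $i$ when $\theta_{ij}=1$. Every individual acts spontaneously at rate $\mu$. An action of $j$ raises the rate of each individual that it influences by $\phi(s)/N$ after a delay $s$. As in \cite{DF,L}, there is no activity before time $0$.

\subsection{Main goals}
We determine the best possible rate in the subcritical case. Our estimator replaces the last term of \eqref{old} by the geometric mean of $K^{-1/2}$ and $N/(K\sqrt t)$. The gain comes from comparing the start of the activity with its later fluctuations. A second estimator beats $K^{-1/2}$ for long observation times. We then prove that nothing better is possible for $t\le N^2$. The difficulty in this last step is that the likelihood is an average over both the graph and the hidden processes.

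\section{Main results}
\subsection{Setting}
Let $\mu>0$, $p\in(0,1]$, and let $\phi\ge0$ be a function on $[0,\infty)$ with integral $\Lambda$. Let $(\theta_{ij})_{i,j\le N}$ be i.i.d. Bernoulli($p$). Given $\theta$, let $Z^1,\dots,Z^N$ be counting processes started from $0$, without common jumps, with intensities
$$\lambda^i_s=\mu+\frac1N\sum_{j=1}^N\theta_{ij}\int_{[0,s)}\phi(s-s')\,dZ^j_{s'}.$$
This system is well posed by \cite[Proposition 1]{DF}. We know $N$ and observe $(Z^i_s)_{i\le K,\,s\le t}$.

\subsection{Assumptions}
For $q\ge3$, $B\ge2$ and $M\in[1,\infty]$, let $\Theta$ be the set of $(\mu,\phi,p)$ such that
$$\frac1B\le\mu\le B,\quad p\ge\frac1B,\quad \frac1B\le\Lambda p\le1-\frac1B,\quad\int_0^\infty s^q\phi(s)\,ds\le B,\quad\|\phi\|_\infty\le M.$$
When $M=\infty$ the last condition is void, and $\Theta$ is a uniform version of the assumption $H(q)$ of \cite{L}. Constants $c,C$ depend only on $q$ and $B$. The estimators may depend on $B$ and $M$.

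\subsection{The results}
Set
$$\rho=\min\Big\{\frac{N^{1/2}}{K^{3/4}t^{1/4}},\Big(\frac MK\Big)^{1/3}\Big\}.$$

\begin{theorem}\label{th1}
For all $1\le K\le N$ and $t\ge1$, there is an estimator such that
$$\sup_\Theta\E\big|(\hat\mu,\hat\Lambda,\hat p)-(\mu,\Lambda,p)\big|\le C\Big(\frac1{\sqrt K}+\frac N{t\sqrt K}+\rho\Big).$$
\end{theorem}

Let $\mathcal R_{N,K,t}=\inf_{\hat p}\sup_\Theta\E|\hat p-p|$, where the infimum is over all estimators.

\begin{theorem}\label{th2}
Let $q\ge3$ and $B\ge B_0$, where $B_0$ is an absolute constant. For all $M\in[1,\infty]$, $1\le K\le N$ and $1\le t\le N^2$,
$$c\,r_{N,K,t}\le\mathcal R_{N,K,t}\le C\,r_{N,K,t},\qquad r_{N,K,t}=\min\Big\{1,\ \frac1{\sqrt K}+\frac N{t\sqrt K}+\rho,\ \frac{N^2}{Kt}\Big\}.$$
The upper bound holds for every $B\ge2$.
\end{theorem}

\begin{remark}
For $M=\infty$ there are four regimes, each rate being capped at $1$:
$$\begin{array}{l|l}
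t\le(N^2K)^{1/3}&N/(t\sqrt K)\\
(N^2K)^{1/3}\le t\le N^2/K&N^{1/2}K^{-3/4}t^{-1/4}\\
N^2/K\le t\le N^2/\sqrt K&K^{-1/2}\\
N^2/\sqrt K\le t\le N^2&N^2/(Kt).
\end{array}$$
The second regime disappears when $K=N$. For $K=\sqrt N$ and $t=N$, the bound \eqref{old} does not tend to $0$, even with $q=\infty$, whereas the minimax rate is $N^{-1/8}$. Theorem \ref{th1} also removes the loss in $q$ and the term $Ne^{-cK}$.
\end{remark}

\begin{remark}
For $t>N^2$, our proofs give $c/N\le\mathcal R_{N,K,t}\le C/K$. This is sharp when $K\asymp N$. We do not determine the rate when $t\gg N^2$ and $K\ll N$, and we do not treat the supercritical case.
\end{remark}

\section{On the choice of the estimators}
Throughout, we write $\tau=t/N^2$ and
\begin{gather*}
g=p\phi,\qquad\gamma=\Lambda p,\qquad\sigma^2=\frac{1-p}p,\qquad\psi=\sum_{n\ge1}g^{*n},\qquad\Gamma=\psi+\check\psi+\psi*\check\psi,\\
m(s)=\mu\Big(1+\int_0^s\psi\Big),\qquad m_\infty=\frac\mu{1-\gamma},
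\end{gather*}
where $\check f(s)=f(-s)$. The functions $g,\psi,m$ vanish on $(-\infty,0)$. Thus $dm=\mu(\delta_0+\psi)$. Since $\int s^3g^{*n}\le n^3\gamma^{n-1}\int s^3g$, both $\psi$ and $\Gamma$ have bounded third moments. We denote by $\av$, $\var$ and $\cov$ the empirical mean, variance and covariance of finite families, normalized by the number of terms.

The rest of this section is informal. The long run rates of the individuals have mean $m_\infty$ and variance $\sigma^2(m_\infty-\mu)^2/N$. Our first two estimators are variants of those of \cite{DF,L} for these quantities. It then remains to estimate $\mu$.

The initial rise of the activity gives $m$ in white noise of level $K^{-1/2}$. The stationary cross-covariances give $\Gamma$ in white noise of level $1/(K\sqrt\tau)$. These are linked by
\begin{equation}\label{fd}
\|w*dm\|_2^2=\mu^2\Big(\|w\|_2^2+\int(w*\check w)\,\Gamma\Big).
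\end{equation}
If $w$ has width $h$, the two errors are $(Kh)^{-1/2}$ and $\sqrt h/(K\sqrt\tau)$. Balancing them gives $\rho$ when $M=\infty$. To estimate the left side of \eqref{fd} without smoothness, we use that $m$ is monotone.

Finally, the cross-covariance of a single pair $(i,j)$ depends on $\theta_{ij}$, with noise of level $\tau^{-1/2}$. Its variance over about $K^2$ pairs gives the rate $1/(K\tau)$.

\section{Analysis of a random matrix}
Put $a_{ij}=\theta_{ij}/p$, $A=a/N$, $W_{ij}=(a_{ij}-1)/N$, $L=A\one$ and $\varrho=1+1/B$. Note that $\varrho\gamma\le1-B^{-2}$. Let $\mathcal K$ be the convex set of matrices with entries in $[0,B]$ whose row and column sums are at most $\varrho N$. Let
$$\Omega_N=\{a\in\mathcal K,\ \|W\|_{\rm op}\le C/\sqrt N\},\qquad\EN[X]=\E[\one_{\Omega_N}X].$$
By Hoeffding's inequality and the usual bound for the norm of a matrix with independent bounded centered entries \cite[Theorem 4.4.5]{V}, we have $P(\Omega_N^c)\le Ce^{-cN}$. On $\Omega_N$, $\|A\|_{\rm op}\le\varrho$ and $\|L-\one\|_2=\|W\one\|_2\le C$, so that
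\begin{equation}\label{An}
\|A^n\one-\one\|_2\le Cn\varrho^n.
\end{equation}

\subsection{Marked trees}
A \emph{marked tree of order $n$} is a finite rooted tree in which $n$ distinct vertices carry the marks $1,\dots,n$, and every childless vertex is marked. Let $|T|$ be its number of edges and $v^-$ the parent of a vertex $v$. Give the label $i_k$ to the vertex marked $k$. We define $\alpha_T(i_1,\dots,i_n)$ as the average of
$$\prod_{v\ne\text{root}}a_{l(v)l(v^-)}$$
over all labellings $l$ of the unmarked vertices by elements of $\{1,\dots,N\}$.

We use the following \emph{pinning bound}. If $a\in\mathcal K$ and the labels of any $r\ge1$ vertices of a tree are fixed, then the average of this product over the other labels is at most $B^{r-1}\varrho^{|T|}$. To see this, orient all edges towards one fixed vertex. Bound by $B$ the edge leaving each other fixed vertex, and sum the free labels from the outside in.

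A tree of order $1$ is a path. A tree of order $2$ is given by the distance $k_0$ from the root to the last common ancestor of the marks, and the distances $k_1,k_2$ from there to the marks. For bounded $\kappa$, set $\beta_T(\kappa)=\mu\gamma^{k_0}\int\kappa\,(g^{*k_1}*\check g^{*k_2})$ and
$$m_i=\sum_{T\text{ of order }1}\mu\gamma^{|T|}\alpha_T(i),\qquad\Gamma_{ij}(\kappa)=\sum_{T\text{ of order }2}\beta_T(\kappa)\alpha_T(i,j).$$
For $a\equiv1$, these equal $m_\infty$ and $m_\infty\int\kappa\Gamma$.

\subsection{Matrix analysis for the estimators}
Assume $K\ge2$. Empirical quantities indexed by $i$ run over $i\le K$. Those indexed by $(i,j)$ run over $i\le K/2<j\le K$.

\begin{lemma}\label{mat}
If $\|\kappa\|_\infty\le1$, then:
\begin{enumerate}
\item[(i)] $\EN|\av m_i-m_\infty|^2+\EN|\av\Gamma_{ij}(\kappa)-m_\infty\int\kappa\Gamma|^2\le C/K^2$;
\item[(ii)] $\EN|\var\Gamma_{ij}(\kappa)-\sigma^2(m_\infty\int\kappa g)^2|\le C/K$, if $\kappa=0$ on $(-\infty,0)$;
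\item[(iii)] $\EN|N\var m_i-\sigma^2(m_\infty-\mu)^2|\le C/\sqrt K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be one of $\av m_i$, $\av\Gamma_{ij}(\kappa)$ and $\av\Gamma_{ij}(\kappa)^2$. By the pinning bound, $\Phi$ is bounded on $\mathcal K$. Differentiating in $a_{kl}$ removes an edge and fixes the labels of its ends. Hence, on $\mathcal K$,
\begin{gather*}
|\partial_{kl}m_i|\le C(N^{-1}\one_{k=i}+N^{-2}),\\
|\partial_{kl}\Gamma_{ij}(\kappa)|\le C\big(\one_{\{k,l\}=\{i,j\}}+N^{-1}\one_{\{k,l\}\cap\{i,j\}\ne\emptyset}+N^{-2}\big).
\end{gather*}
So $|\partial_{kl}\Phi|\le Cw_kw_l$, where $w_k=\one_{k\le K}/K+1/N$. By McShane's extension theorem, $\Phi$ has a bounded extension to all matrices with the same Lipschitz constant for the distance $\sum w_kw_l|a_{kl}-a'_{kl}|$. By the Efron--Stein inequality, the extension has variance at most $C(\sum w_k^2)^2\le C/K^2$.

We next compute the means. Consider $\alpha_T$, or a product $\alpha_T\alpha_{T'}$ with the same labels $i\ne j$ at the marks, and let $k$ be the total number of edges. The labellings with a repeated label form a fraction at most $C(k+1)^2/N$. By the pinning bound, they contribute at most $C(k+1)^2\varrho^k/N$ on $\mathcal K$. Every other labelling has expectation $1$, unless $T$ and $T'$ contain the same directed edge between the marks. In that case it has expectation $1+\sigma^2$.

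For $k\le\sqrt N$, removing $\Omega_N^c$ costs at most $CB^ke^{-cN}\le C/N$. For $k>\sqrt N$, the pinning bound itself gives an error $Ck^2\varrho^k/N$. Summing over trees, we find that $\EN m_i$, $\EN\Gamma_{ij}(\kappa)$ and $\EN\Gamma_{ij}(\kappa)^2$ are within $C/N$ of
$$m_\infty,\qquad m_\infty\int\kappa\Gamma,\qquad m_\infty^2\Big[\Big(\int\kappa\Gamma\Big)^2+\sigma^2\Big(\int\kappa g\Big)^2+\sigma^2\Big(\int\kappa\check g\Big)^2\Big].$$
This proves (i) and (ii).

For (iii), let $x=(m_i-m_\infty)_{i\le N}$. Then $x=(m_\infty-\mu)(L-\one)+\gamma Ax$, so $\|x\|_2\le C$ on $\Omega_N$. The vector $Ax-Wx$ is constant, and $\|Wx\|_2^2\le C/N$. By exchangeability, $\EN[N\var(Wx)_i]\le C/N$. The variables $\sqrt N(L_i-1)$ are i.i.d. with variance $\sigma^2$ and bounded fourth moments. Thus $\E|N\var L_i-\sigma^2|\le C/\sqrt K$, and Cauchy--Schwarz concludes.
\end{proof}

\section{Some auxiliary processes}
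\subsection{Clusters}
We use the representation of Hawkes and Oakes \cite{HO}. Given $\theta$, roots appear on each individual at rate $\mu$. A point $(j,s')$ has children on $i$ according to a Poisson process with intensity $A_{ij}g(s-s')$. The clusters $\omega$ form a Poisson process, whose intensity we call $\nu$. Roots are born in $[0,\infty)$ for our system, and in $\R$ for its stationary version.

Sort the $n$-tuples of distinct points of a cluster by the tree formed by their ancestors. This shows, as in \cite{JHR}, that the $n$-th factorial moment density of $\nu$ is
\begin{equation}\label{cn}
c_n\big((i_1,s_1),\dots,(i_n,s_n)\big)=N^{1-n}\sum_{T\text{ of order }n}\alpha_T(i_1,\dots,i_n)\beta_T(s_1,\dots,s_n).
\end{equation}
Here $\beta_T$ is the integral of $\mu\prod g(s_v-s_{v^-})$ over the times of the unmarked vertices, the time of the root being restricted as above. In the stationary system, $i$ has rate $m_i$. For $i\ne j$, the integral of $\kappa$ against the covariance density of $(i,j)$ is $\Gamma_{ij}(\kappa)/N$.

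\begin{lemma}\label{spine}
On $\Omega_N$, for both systems and all $f\ge0$,
$$\int|\omega|^3\sum_{x\in\omega}f(x)\,\nu(d\omega)\le C\|f\|_1.$$
Consequently, $\Var_\theta\int f\,dZ=\int(\sum_{x\in\omega}f(x))^2\nu(d\omega)\le C\|f\|_2^2$ for real $f$.
\end{lemma}

\begin{proof}
Points of generation $n$ have intensity at most $\mu(\varrho\gamma)^n$. Given such a point and its ancestors, its cluster is a union of $n+1$ independent clusters. Each is dominated by a Galton--Watson tree with Poisson($\varrho\gamma$) offspring. It remains to sum $(n+1)^3(\varrho\gamma)^n$. The last claim follows by Cauchy--Schwarz.
\end{proof}

\subsection{Independent windows}
Let $D=t/8$. For $l=1,\dots,4$, let $Z^{[l]}$ be the restriction of $Z$ to $[(2l-1)D,2lD]$, shifted to $[0,D]$.

\begin{lemma}\label{win}
Given $\theta\in\Omega_N$, the $Z^{[l]}$ coincide with four independent copies of the stationary system on $[0,D]$, outside an event of probability $CN/t^2$.
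\end{lemma}

\begin{proof}
For the $l$-th window, keep the clusters with a root in $[(2l-2)D,2lD)$, and replace all earlier clusters by a fresh stationary supply. A cluster lasts longer than $x$ with probability at most $\sum_n\varrho^n\int_x^\infty g^{*n}\le Cx^{-3}$. So the expected number of removed or added clusters that reach the window is at most $CN\int_D^\infty x^{-3}dx$.
\end{proof}

In Sections \ref{s6}--\ref{s8} we compute with these independent copies. The cost $CN/t^2$ is included in Section \ref{s9}.

\begin{lemma}\label{two}
Let $Y,Y'$ be independent vectors in $\R^n$ with mean $y$ and covariance at most $s^2I$. Then $\E|\cov(Y,Y')-\var y|\le2s\sqrt{\var y/n}+s^2/\sqrt n$.
\end{lemma}

\begin{proof}
We have $\cov(Y,Y')=n^{-1}Y^TPY'$ for an orthogonal projection $P$. Expand around $y$. The two linear terms have variance at most $s^2\var y/n$, and the bilinear term has variance at most $s^4/n$.
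\end{proof}

\section{The first two estimators and the cross-covariances}\label{s6}
Let $Y^{[l]}_i$ be the number of points of individual $i$ in $Z^{[l]}$, divided by $D$. Let $\hat m$ be the projection of $\av Y_i^{[1]}$ on $[1/B,B^2]$, and let $\mathcal V=N\cov(Y_i^{[1]},Y_i^{[2]})$. Given $\theta\in\Omega_N$, the covariance of $Y^{[l]}$ is at most $Ct^{-1}I$. Lemmas \ref{mat} and \ref{two} therefore give
\begin{gather}
\EN|\hat m-m_\infty|^2\le C\Big(\frac1{Kt}+\frac1{K^2}\Big),\label{mhat}\\
\EN|\mathcal V-\sigma^2(m_\infty-\mu)^2|\le C\Big(\frac1{\sqrt K}+\frac N{t\sqrt K}\Big).\label{Vhat}
\end{gather}
In \eqref{Vhat}, we absorbed the cross term $\sqrt{N/(Kt)}$, which is the geometric mean of the other two.

Let $X=(Z^{[1]}-Z^{[2]})/\sqrt2$. For $|\kappa|\le1$ supported in $[-D/4,D/4]$, and $i\ne j$, put
$$\widehat\Gamma_{ij}(\kappa)=\frac{2N}D\iint\one_{[D/4,3D/4]}(s)\,\kappa(s-s')\,X^i(ds)X^j(ds').$$
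Define $\widehat\Gamma'_{ij}(\kappa)$ in the same way from $Z^{[3]},Z^{[4]}$. Write $\widehat\Gamma(\kappa)=\av\widehat\Gamma_{ij}(\kappa)$.

\begin{lemma}\label{quad}
On $\Omega_N$, $\E_\theta\widehat\Gamma_{ij}(\kappa)=\Gamma_{ij}(\kappa)$, and for every matrix $b$ with zero diagonal,
$$\Var_\theta\sum b_{ij}\widehat\Gamma_{ij}(\kappa)\le\frac C\tau\Big(\|\kappa\|_2^2\sum_{i,j}b_{ij}^2+\sum_i\max_jb_{ij}^2\Big).$$
In particular,
\begin{equation}\label{Ghat}
\EN\Big|\widehat\Gamma(\kappa)-m_\infty\int\kappa\Gamma\Big|^2\le C\Big(\frac{\|\kappa\|_2^2+K^{-1}}{K^2\tau}+\frac1{K^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The measure $X$ is centered and has the covariance of the stationary system, which gives the mean. It is also a compensated Poisson integral over signed clusters. For a kernel $k$, put $k(\omega,\omega')=\sum_{x\in\omega,y\in\omega'}k(x,y)$. Splitting $\iint k\,dX\,dX$ into Poisson integrals of orders $2$ and $1$, we bound its variance by
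$$C\iint k(\omega,\omega')^2\,\nu(d\omega)\nu(d\omega')+C\int k(\omega,\omega)^2\,\nu(d\omega).$$
By Lemma \ref{spine} in each variable, the first term is at most $C\|k\|_2^2$. Since $k(\omega,\omega)^2\le|\omega|^3\sum_{x\in\omega}\sup_yk(x,y)^2$, the second is at most $C\int\sup_yk(x,y)^2dx$. This gives the variance bound. Lemma \ref{mat}(i) then gives \eqref{Ghat}.
\end{proof}

\section{The third estimator}
We now estimate $\mu$. In this section $t\ge64\sqrt K$, and $\bar Z=\av Z^i$, with $\bar Z_s=0$ for $s\le0$. Given $\theta\in\Omega_N$, the mean intensity of $\bar Z$ is the bounded nondecreasing function
$$\bar m(s)=\mu\sum_{n\ge0}\av(A^n\one)_i\int_0^sg^{*n}.$$
By \eqref{An}, the measure $d\bar m-dm$ has total variation at most $C/\sqrt K$.

The next lemma uses the max-min formula of isotonic regression \cite{Br}. Its bound does not depend on the number of observations.

\begin{lemma}\label{iso}
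Let $Y_0,\dots,Y_n\ge0$ have means $0\le y_0\le\dots\le y_n\le C$ and covariance at most $C\e^2I$, where $\e\le1$. Put $\hat y_k=\max_{i\le k}\min_{j\ge k}\av(Y_i,\dots,Y_j)$ and $y_{-1}=\hat y_{-1}=0$. With $\nabla y_k=y_k-y_{k-1}$,
$$\E\Big|\sum_k(\nabla\hat y_k)^2-\sum_k(\nabla y_k)^2\Big|\le C\e.$$
\end{lemma}

\begin{proof}
The sequence $\hat y$ is nondecreasing. Let $e=\hat y-y$. Taking $j=k$, and then $i=k$, in the definition shows that $|e_k|$ is at most the largest absolute average of $Y-y$ over an interval with endpoint $k$. The Rademacher--Menshov inequality bounds the expected squared maximum of the first $2^l$ partial sums by $C\e^2l^22^l$. Summing over dyadic lengths gives $\E e_k^2\le C\e^2$.

The difference to be bounded is $2\sum\nabla y_k\nabla e_k+\sum(\nabla e_k)^2$. The first sum has expected modulus at most $C\e\sum\nabla y_k\le C\e$.

At most $C/\e$ indices satisfy $\nabla y_k>\e$, and each of them has $\E(\nabla e_k)^2\le C\e^2$. The others can be split into at most $C/\e$ intervals $(i,j]$ with $y_j-y_i\le2\e$. On such an interval, monotonicity gives
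$$\sum(\nabla e_k)^2\le(\hat y_j-\hat y_i+y_j-y_i)^2\le C(\e^2+e_i^2+e_j^2).$$
Take expectations and sum over the intervals.
\end{proof}

\begin{prop}\label{mu}
If $\rho<1$, there is an estimator with $\EN|\hat\mu-\mu|\le C(K^{-1/2}+\rho)$.
\end{prop}

\begin{proof}
Suppose first that $\rho=(M/K)^{1/3}$. Take $h=(KM^2)^{-1/3}$ and $\hat\mu=\bar Z_h/h$. The bias is at most $CMh$, and the variance is at most $C/(Kh)$. This gives the claim.

Otherwise $\rho=K^{-3/4}\tau^{-1/4}$. Take $h=\min\{1,\sqrt{K\tau}\}$, so that $h\ge1/K$. For $x\in[0,h)$ and $0\le k\le n=\lfloor t/h\rfloor-1$, put
$$Y_k=(\bar Z_{x+kh}-\bar Z_{x+(k-1)h})/h.$$
By Lemma \ref{spine}, Lemma \ref{iso} applies with $\e=(Kh)^{-1/2}$. Call the resulting sequence $\hat y^x$, and set
$$\mathcal Q=\frac3{2h}\int_0^h\sum_k(\nabla\hat y^x_k)^2\,dx.$$
Let $w(s)=(1-|s/h-1|)^+$. Then $\|w\|_2^2=2h/3$ and $\nabla y_k=(w*d\bar m)(x+kh)$. So $\mathcal Q$ is within $C\e$, in $L^1$, of $\|w\|_2^{-2}\int_0^{(n+1)h}(w*d\bar m)^2$.

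Replacing $\bar m$ by $m$ costs $C/\sqrt K$. Extending the integral to $\infty$ costs at most $C\int_{t-3}^\infty\psi\le C/t$. Let $\kappa_h=w*\check w/\|w\|_2^2$. Identity \eqref{fd}, which follows by expanding the square, now gives
$$\EN\Big|\mathcal Q-\mu^2\Big(1+\int\kappa_h\Gamma\Big)\Big|\le\frac C{\sqrt{Kh}}.$$
We have $0\le\kappa_h\le1$ and $\|\kappa_h\|_2^2\le4h$. Let $\hat\mu$ be the projection on $[1/B,B]$ of
$$\big(\mathcal Q/(1+\widehat\Gamma(\kappa_h)^+/\hat m)\big)^{1/2}.$$
By \eqref{mhat} and \eqref{Ghat}, its error is at most $C((Kh)^{-1/2}+\sqrt h/(K\sqrt\tau))$. With our choice of $h$, this is at most $C(K^{-1/2}+\rho)$.
\end{proof}

\section{The estimator for long observation times}\label{s8}
\begin{prop}\label{long}
If $K^{-1/2}\le\tau\le1$, there is an estimator $\tilde p\in[0,1]$ with $\EN|\tilde p-p|\le C/(K\tau)$.
\end{prop}

\begin{proof}
We may assume that $K$ is large. Then $\ell=K^{1/3}\le D/4$, since $t\ge K^{3/2}$. Let $g_*=\int e^{-s}g(s)\,ds$. By Jensen's inequality, $g_*\ge c$.

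\emph{Step 1.} Take $\kappa(s)=e^{-s}\one_{(0,\ell]}(s)$ and $\mathcal U=\cov(\widehat\Gamma_{ij}(\kappa),\widehat\Gamma'_{ij}(\kappa))$. By Lemma \ref{quad}, Lemma \ref{two} applies with $n\asymp K^2$ and $s^2=C/\tau$. Together with Lemma \ref{mat}(ii), it gives
$$\EN|\mathcal U-\sigma^2m_\infty^2g_*^2|\le C/(K\tau).$$

\emph{Step 2.} We estimate $g_*$ by the Kolmogorov--Szeg\H o formula. Put
$$\mathcal S(\xi)=\Big|1-\int e^{-i\xi s}g(s)\,ds\Big|^{-2}=1+\int\cos(\xi s)\Gamma(s)\,ds\in[1/4,B^2],$$
and let $\varpi(d\xi)=d\xi/(\pi(1+\xi^2))$. The function $\log|1-\int e^{-zs}g|$ is bounded and harmonic on the right half plane, and continuous up to the boundary. Poisson's formula at $z=1$ gives $g_*=1-\exp(-\frac12\int\log\mathcal S\,d\varpi)$.

Define $\hat g_*$ by the same formula, with $\mathcal S$ replaced by $\max\{\hat{\mathcal S},1/8\}$, where
$$\hat{\mathcal S}(\xi)=1+\hat m^{-1}\widehat\Gamma(\cos(\xi\,\cdot)\one_{[-\ell,\ell]}).$$
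We have $\int_{|s|>\ell}\Gamma\le C/K$. So \eqref{mhat} and \eqref{Ghat} give $\EN|\hat{\mathcal S}(\xi)-\mathcal S(\xi)|^2\le C/(K\tau)$, uniformly in $\xi$. Moreover,
$$\big|\log\max\{\hat{\mathcal S},1/8\}-\log\mathcal S-(\hat{\mathcal S}-\mathcal S)/\mathcal S\big|\le C(\hat{\mathcal S}-\mathcal S)^2.$$
The integral of the linear term against $\varpi$ equals $\hat m^{-1}\widehat\Gamma(\kappa_*\one_{[-\ell,\ell]})-\int\kappa_*\Gamma$, where $\kappa_*(s)=\int\cos(\xi s)\mathcal S(\xi)^{-1}\varpi(d\xi)$. By Plancherel's identity, $\|\kappa_*\|_2+\|\kappa_*\|_\infty\le C$. Using \eqref{mhat} and \eqref{Ghat} again, we obtain $\EN|\hat g_*-g_*|\le C/(K\tau)$.

\emph{Step 3.} Take $\tilde p=(\hat m\hat g_*)^2/((\hat m\hat g_*)^2+\mathcal U^+)$, with $0/0=0$. This is a bounded function of the three statistics. It is uniformly Lipschitz near their targets, where it equals $1/(1+\sigma^2)=p$.
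\end{proof}

\section{The final upper bounds}\label{s9}
\begin{proof}[Proof of Theorem \ref{th1}]
The claim is trivial if $K=1$, $t<64\sqrt K$ or $\rho\ge1$. Otherwise, take $\hat\mu$ from Proposition \ref{mu} and set
$$\hat p=\frac{(\hat m-\hat\mu)^2}{(\hat m-\hat\mu)^2+\mathcal V^+},\qquad\hat\Lambda=\frac{1-\hat\mu/\hat m}{\hat p}.$$
Project the three estimates on $[0,B]$, and take them to be $0$ when undefined. These formulas are exact at the targets. They are uniformly Lipschitz near them, since $m_\infty-\mu\ge B^{-2}$ and $p\ge1/B$. We conclude by \eqref{mhat}, \eqref{Vhat} and Proposition \ref{mu}. The exceptional events have probability at most $C(e^{-cN}+N/t^2)$, which is smaller than the stated bound.
\end{proof}

The upper bound in Theorem \ref{th2} follows from Theorem \ref{th1} and Proposition \ref{long}. Indeed, for $\tau\le K^{-1/2}$ we have $K^{-1/2}+N/(t\sqrt K)+\rho\le C/(K\tau)$ whenever $K\tau\ge1$. For $K^{-1/2}\le\tau\le1$, the exceptional events have probability at most $C/(K\tau)$.

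\section{Optimal rates}
We prove the lower bound in Theorem \ref{th2}. We write $\|\cdot\|$ for the total variation norm and $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. Up to the end of the proof of Proposition \ref{red}, constants $C$ are absolute. They do not depend on the small absolute constant $\gamma_0$ introduced below. Always $1\le t\le N^2$.

\subsection{Two pairs of parameters}
Let $0<\e\le1/8$, $p_\pm=1/2\pm\e$ and $g_0=\gamma_0\one_{[0,1]}$. We compare $(\mu_\pm,g_\pm/p_\pm,p_\pm)$, where $(\mu_-,g_-)=(5,g_0)$. There are two choices for the other parameter.

\smallskip
(I) $(\mu_+,g_+)=(5,g_0)$.

(II) For some $h>0$, put $\chi=h^{-1}\one_{[0,h]}$, $\iota=\one_{h\le1}$, $\gamma_+=\gamma_0p_+/p_-$, and
$$\mu_+=5\,\frac{1-\gamma_+}{1-\gamma_0},\qquad g_+=g_0+\e'(\chi-\iota g_0),\qquad\e'=\frac{\gamma_+-\gamma_0}{1-\iota\gamma_0}.$$

In case (II), both parameters have the same $\Lambda$ and the same $m_\infty$. The renewal equations $m_\pm=\mu_\pm+g_\pm*m_\pm$ give, on $[0,\infty)$,
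$$m_+-m_-=g_+*(m_+-m_-)+\e'\big(\chi*m_--\iota m_--(1-\iota)m_\infty\big).$$
Since $m_-$ is bounded and monotone, $\|\chi*m_--m_-\|_2^2\le Ch$. Also $\|m_\infty-m_-\|_{L^2(\R_+)}\le C$. Hence, with $G=1+\e/h$,
\begin{equation}\label{II}
\begin{gathered}
|\mu_+-5|+\|g_+-g_0\|_1\le C\gamma_0\e,\qquad\|g_+\|_\infty\le C\gamma_0G,\\
\|g_+-g_0\|_2^2\le C\e^2/h,\qquad\|m_+-m_-\|_2^2\le C\e^2h.
\end{gathered}
\end{equation}

Let $P_\pm$ be the two laws of the observation. We reduce their comparison to a problem about one individual. Let $\mathsf P_\pm$ be the law of $(S,\eta)$, where $S$ is Binomial$(N,p_\pm)$ and, given $S$, $\eta$ is a Poisson process on $[0,t]$ with intensity
\begin{equation}\label{eta}
\mu_\pm-4+\frac S{Np_\pm}\big(m_\pm(s)-\mu_\pm\big)\in[1/2,2].
\end{equation}

\begin{prop}\label{red}
There are absolute constants $\gamma_0,\delta>0$ and $N_0$ with the following property. Let $N\ge N_0$ and $\e K\tau\le\delta$. In case (II), assume also that $h\ge\sqrt K/N$ and $\e^2(Kh+K^2\tau/h)\le\delta$. Suppose that there is a triple $(S^+,S^-,\eta)$, with $S^\pm\in\{0,\dots,N\}$, such that, for $\Delta=S^-/p_--S^+/p_+$,
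\begin{enumerate}
\item[(a)] $KH^2(\mathrm{Law}(S^\pm,\eta),\mathsf P_\pm)\le\delta$;
\item[(b)] $\E(S^\pm/p_\pm-N)^2\le10N$;
\item[(c)] $K\tau\big(\E\Delta^2/N+(\E\Delta)^2\big)\le\delta$.
\end{enumerate}
Then $\|P_+-P_-\|\le1$.
\end{prop}

\subsection{Comparison of cluster processes}
Let $\mathsf E=\{1,\dots,K\}\times[0,t]$. Finite signed measures on the finite configurations of $\mathsf E$ form a commutative Banach algebra, with product $*$ induced by superposition. Let $\mathbf e_\omega$ be the Dirac mass at $\omega$. For symmetric $f$ on $\mathsf E^n$, put
$$\cD_nf=\frac1{n!}\int f(x_1,\dots,x_n)\,(\mathbf e_{x_1}-\mathbf e_\emptyset)*\dots*(\mathbf e_{x_n}-\mathbf e_\emptyset)\,dx.$$
Then $\|\cD_nf\|\le2^n\|f\|_1/n!$, and $\Pi_\lambda=\exp(\cD_1\lambda)$ is the Poisson law with intensity $\lambda$. Given $\theta$, the observation has law $\exp\int(\mathbf e_{\omega\cap\mathsf E}-\mathbf e_\emptyset)\nu(d\omega)$. Expanding $\mathbf e_{\omega\cap\mathsf E}$ as a product, we see that this is $\exp(\sum_n\cD_nc_n)$. Absolute convergence is checked in \eqref{tail}.

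We use the Fock space isometry of Last and Penrose \cite[Theorems 1.1 and 1.3]{LP} in the following form: the measure $\cD_nf*\Pi_1$ has density $I_n(f)/n!$ with respect to $\Pi_1$, where $I_n$ is the multiple Poisson integral. These densities are orthogonal, with squared norms $\|f\|_2^2/n!$. Thus
\begin{equation}\label{fock}
\Big\|\sum_{n\le n_0}\cD_nf_n*\Pi_1\Big\|^2\le\sum_{n\le n_0}\frac{\|f_n\|_2^2}{n!}.
\end{equation}
A scalar version of this method is used for Poisson approximation in \cite{ZH}.

There are at most $4^k(k+1)!/(k+1-n)!\le2\cdot8^kn!$ marked trees of order $n$ with $k$ edges, and $k\ge n-1$. For small $\gamma_0$, therefore,
\begin{equation}\label{count}
\sum_{T\text{ of order }n}(C\gamma_0)^{|T|}\le16\,n!\,4^{-n}.
\end{equation}
The argument used for the pinning bound gives, on $[0,t]^n$,
\begin{equation}\label{beta}
\|\beta_T\|_1\le\mu t\gamma^{|T|},\qquad\|\beta_T\|_\infty\le\mu\gamma^{|T|-n+1}\|g\|_\infty^{n-1}.
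\end{equation}
Since $a_{ij}\le3$, it follows that $\|c_n\|_1\le CNt\,n!\,4^{-n}$. With $n_0=\lceil N^{1/4}\rceil$,
\begin{equation}\label{tail}
\sum_{n>n_0}\|\cD_nc_n\|\le CNt\,2^{-n_0}=o(1).
\end{equation}
Here and below, $o(1)$ is uniform as $N\to\infty$.

We also need to change the second cumulant alone. This produces a signed measure, which the next lemma controls. The proof uses the monomer--dimer recursion of Heilmann and Lieb \cite{HL}.

\begin{lemma}\label{pos}
Let $u$ be symmetric on $\mathsf E^2$, with $|u|\le b/N$, and vanish when the two times differ by more than $1$. If $b$ is a small absolute constant and $N$ is large, then $\|\exp(\cD_2u)*\Pi_2\|\le2$.
\end{lemma}

\begin{proof}
Let $u_l$ be the restriction of $u$ to the pairs whose larger time lies in $[l,l+1)$. Let $\mathsf E_l$ be the part of $\mathsf E$ with times in $[l-1,l+1)$. Our measure is the product of at most $t+2$ factors $\exp(\cD_1\one_{\mathsf E_l}+\cD_2u_l)$, each of total mass $1$.

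Put $b_l(x)=1-\int u_l(x,y)\,dy\in[1/2,3/2]$ on $\mathsf E_l$. The Janossy density of the $l$-th factor is $\exp(-\int b_l-\frac12\iint u_l)\mathcal M(\omega)$. Here $\mathcal M(\omega)$ is the sum over partial matchings of $\omega$, with weight $u_l$ on matched pairs and $b_l$ on unmatched points. For $x\in\omega$,
$$\mathcal M(\omega)=b_l(x)\mathcal M(\omega\setminus x)+\sum_{y\ne x}u_l(x,y)\mathcal M(\omega\setminus\{x,y\}).$$
By induction, $\mathcal M(\omega)\ge\frac14\mathcal M(\omega\setminus x)>0$ whenever $|\omega|\le N/(16b)$.

On larger configurations, replace $u_l$ by $|u_l|$ and insert the factor $2^{|\omega|-N/(16b)}$. Their total variation is then at most
$$2^{-N/(16b)}\exp\Big(\int b_l+\frac52\iint|u_l|\Big)\le e^{-N}.$$
Each factor thus has norm at most $1+2e^{-N}$.
\end{proof}

\subsection{Matrix analysis for the lower bound}
We define the leading part $\alpha^0_T$ of $\alpha_T$ as follows. For order $1$, $\alpha_T^0(i)=1$ if $|T|=0$, and $\alpha_T^0(i)=L_i$ otherwise. For order $2$, $\alpha_T^0(i,j)=a_{ij}$ if mark $2$ is the parent of mark $1$, $\alpha_T^0(i,j)=a_{ji}$ in the opposite case, and $\alpha_T^0(i,j)=1$ otherwise.

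\begin{lemma}\label{rows}
Let $a,a'$ be random matrices with entries in $[-4,4]$, such that the pairs of rows $(a_i,a'_i)$ are independent. Assume that $\E a_{ij}=\E a'_{ij}=\bar a_i$, with $|\bar a_i-1|\le4/\sqrt N$. Assume that $a_i$ and $a'_i$ have covariance at most $20I$, and that $a_i-a_i'$ has covariance at most $\zeta I$. Then
$$\|\alpha_T(a)-\alpha_T(a')\|_{L^2}\le C^{|T|}\sqrt\zeta.$$
If $T$ has order $n\in\{1,2\}$ and the labels of its marks are distinct, then
$$\|(\alpha_T-\alpha_T^0)(a)-(\alpha_T-\alpha_T^0)(a')\|_{L^2}\le C^{|T|}\sqrt{\zeta N^{n-3}}.$$
\end{lemma}

\begin{proof}
The first bound holds for each labelling, by telescoping. In the second, the labellings with a repeated label therefore contribute at most $C^{|T|}\sqrt\zeta/N$.

For the other labellings, write each factor as its mean plus its centered part. Let $F$ be the set of edges at which the centered part is chosen. The terms with $F=\emptyset$ cancel. Suppose that $F$ has $f\ge1$ edges and touches $k$ unmarked vertices. Then $f\le k+n-1$ and $f\le N$.

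By telescoping, the contribution of $F$ is a sum of $f$ multilinear forms in centered rows. Each term uses $f$ distinct rows, one of which is a row of $a-a'$. Each form has at most $N^k$ coefficients, of size at most $C^{|T|}N^{-k}$. For a fixed ordered tuple of rows, the covariance of their tensor product is at most $20^{f-1}\zeta I$. Tuples with different underlying sets are orthogonal, and at most $f!$ tuples share the same set. So each form has second moment at most $C^{|T|}f!\,\zeta N^{-k}$. Since $f!\le2N^{(f-2)^+}$, this is at most $C^{|T|}\zeta N^{n-3}$ whenever $k\ge3-n$.

If $k<3-n$, then $F$ is the single edge appearing in $\alpha_T^0$. For $n=2$, its contribution is the corresponding entry of $a-a'$, multiplied by $1+O(C^{|T|}/\sqrt N)$. For $n=1$, it is $N^{-1}\sum_jb_j(a-a')_{ij}$, where $b_i=0$ and $b_j=1+O(C^{|T|}/\sqrt N)$ for $j\ne i$. In both cases, subtracting $\alpha_T^0(a)-\alpha_T^0(a')$ leaves an error of the stated size. Finally, there are at most $2^{|T|}$ sets $F$.
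\end{proof}

\subsection{Proof of Proposition \ref{red}}
Put $\mathsf k(s,s')=g(s-s')m(s')$. Replacing $\alpha_T$ by $\alpha_T^0$ in \eqref{cn} gives
\begin{align*}
c_1^0(i,s)&=\mu+L_i(m(s)-\mu),\\
Nc_2^0((i,s),(j,s'))&=\bar c(s,s')+(a_{ij}-1)\mathsf k(s,s')+(a_{ji}-1)\mathsf k(s',s).
\end{align*}
Here $\bar c$ is the kernel of $\Psi\mathsf m+\mathsf m\Psi^*+\Psi\mathsf m\Psi^*$, where $\Psi$ is convolution by $\psi$ on $L^2[0,t]$ and $\mathsf m$ is multiplication by $m$.

Given $\theta$, the observation has law $\Pi_{c_1^0-4}*R_a$, where
$$R_a=\exp(\ell_a),\qquad\ell_a=\cD_1(4+c_1-c_1^0)+\sum_{n\ge2}\cD_nc_n.$$
The first factor consists of the processes \eqref{eta}. Childless roots have intensity at least $\mu e^{-\Lambda}$, and $\mu e^{-\Lambda}-(c_1^0-4)\ge3$ for small $\gamma_0$. Hence $\exp(\ell_a)$ is $\Pi_3$ times a probability measure. The same holds for the exponential of any convex combination of such $\ell_a$.

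\emph{Step 1: changing the kernel.} In case (II), we show that under $P_+$ we may replace $(\mu_+,g_+)$ by $(\mu_-,g_-)$ in $R_a$. Write $\ell_a^+-\ell_a^-=\sum\cD_nf_n$. Differentiating the exponential along the segment between them, and using \eqref{fock} and \eqref{tail}, we get
$$\|R_a^+-R_a^-\|\le\Big(\sum_{n\le n_0}\|f_n\|_2^2/n!\Big)^{1/2}+o(1).$$
By \eqref{II}, \eqref{beta} and $\|f\|_2^2\le\|f\|_1\|f\|_\infty$,
$$\|\beta_T^+-\beta_T^-\|_2\le C(C\gamma_0)^{|T|}\sqrt{t\e G^{n-1}}.$$
Apply Lemma \ref{rows} with $a'\equiv1$, and sum over trees by Minkowski's inequality and \eqref{count}. This gives $\E\|f_1\|_2^2\le C\e K\tau$. It also shows that the part of $f_2$ coming from $c_2-c_2^0$ has expected squared norm at most $C\e GK\tau\le C\delta$. For the $K$ pairs with $i=j$, we use only $|\alpha_T|+|\alpha_T^0|\le C^{|T|}$.

The $L^2$ differences of $\bar c$ and of $\mathsf k$ are at most $C(\sqrt t\|g_+-g_0\|_2+\|m_+-m_-\|_2)$. This follows by telescoping in Hilbert--Schmidt norm, since $\|\psi_-\|_2\le C$ and $\|\psi_+-\psi_-\|_2\le C\|g_+-g_0\|_2$. So $c_2^0$ contributes at most $C\e^2(K^2\tau/h+h)\le C\delta$.

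Finally, $KG/N^2\le2N^{-1/2}$, because $h\ge\sqrt K/N$. Hence
$$\sum_{n=3}^{n_0}\frac{\|f_n\|_2^2}{n!}\le C\e GK^2\tau\sum_{n=3}^{n_0}n!\Big(\frac{KG}{N^2}\Big)^{n-2}\le C\e GK^2\tau\,\frac{KG}{N^2}.$$
This is at most $C\e K\tau$ if $\e\le h$, and at most $C\e^2K^2\tau/h$ otherwise. The replacement therefore costs $C\sqrt\delta+o(1)$. From now on, $R_a$ and $\mathsf k$ are defined with $(5,g_0)$.

\emph{Step 2: coupling the graphs.} For $i\le K$, take independent copies $(S_i^+,S_i^-,\eta_i)$ of the triple. Let the row $\theta_i^+$ be uniform among the rows with sum $S_i^+$. Obtain $\theta_i^-$ from it by removing or adding $|S_i^+-S_i^-|$ uniformly chosen edges. For $i>K$, let $\theta_i^+$ be Bernoulli($p_+$), and keep each of its edges independently with probability $p_-/p_+$ to obtain $\theta_i^-$. Put $a^\pm=\theta^\pm/p_\pm$.

By (a) and the subadditivity of $H^2$, using this construction changes each law of the observation by at most $2\sqrt\delta$. Let $\cG$ be generated by $\theta^+$ and the triples. It remains to prove that
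\begin{equation}\label{goal}
\E\big\|\E[R_{a^-}|\cG]-R_{a^+}\big\|
\end{equation}
is small. We work on the event $\Omega\in\cG$ that all $S_i^\pm$ lie in $[N/4,3N/4]$. By (a) and Hoeffding's inequality, $P(\Omega^c)\le C\delta+o(1)$.

Let $d=a^--a^+$, $\bar d=\E[d|\cG]$ and $\tilde d=d-\bar d$. On $\Omega$, for $i\le K$,
\begin{equation}\label{dbar}
|\bar d_{ij}|\le C|\Delta_i|/N.
\end{equation}
Indeed, when edges are removed, $\bar d_{ij}=\theta^+_{ij}\Delta_i/S_i^+$. When edges are added, $|\bar d_{ij}|\le C(\e+(S_i^--S_i^+)/N)$, and $\Delta_i\ge c(\e N+S_i^--S_i^+)$.

Put $v=\E\Delta^2$ and $\zeta=C(\e+\sqrt v/N+v/N)$. By (c), $K\tau\zeta\le C\sqrt\delta$. We always have $|S^+-S^-|\le C(\e N+|\Delta|)$, so $\E d_{ij}^2\le\zeta$. The entries of a row are exchangeable, and the sum of an observed row of $d$ is $\Delta_i$. Thus every row of $d$ has covariance at most $\zeta I$. Similarly, (b) gives the other covariance bounds in Lemma \ref{rows}.

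That lemma therefore applies after subtracting $\E\Delta/N$ from the observed rows of $a^-$. This subtraction changes $\alpha_T$ and $\alpha_T^0$ by at most $C^{|T|}|\E\Delta|/N$.

\emph{Step 3: isolating the observed edges.} Define, on $\mathsf E^2$,
$$u((i,s),(j,s'))=N^{-1}\big(\tilde d_{ij}\mathsf k(s,s')+\tilde d_{ji}\mathsf k(s',s)\big).$$
It satisfies the assumptions of Lemma \ref{pos} if $\gamma_0$ is small. Write $\ell_{a^-}-\ell_{a^+}-\cD_2u=\sum\cD_nf_n$. By \eqref{beta}, $\|\beta_T\|_2\le5\sqrt t\,\gamma_0^{|T|}$. Lemma \ref{rows}, \eqref{count} and \eqref{dbar} give
\begin{gather*}
\E\|f_1\|_2^2\le CK\tau\big(\zeta+(\E\Delta)^2\big),\qquad\E\one_\Omega\|f_2\|_2^2\le CK^2\tau\Big(\frac\zeta N+\frac v{N^2}\Big)+CK\tau\zeta,\\
\sum_{n=3}^{n_0}\frac{\E\|f_n\|_2^2}{n!}\le C\zeta K^2\tau\sum_{n=3}^{n_0}n!\Big(\frac K{N^2}\Big)^{n-2}\le CK\tau\zeta.
\end{gather*}
The last term in the bound on $f_2$ accounts for the pairs with $i=j$. All three bounds are at most $C\sqrt\delta$.

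For $z\in[0,1]$, let $\Sigma_z=\exp((1-z)\ell_{a^+}+z\ell_{a^-}+(1-z)\cD_2u)$. By Lemma \ref{pos}, $\Sigma_z$ is $\Pi_1$ times a measure of norm at most $2$. Its derivative is $\sum\cD_nf_n*\Sigma_z$. So \eqref{fock} and \eqref{tail} yield
\begin{equation}\label{st3}
\E\one_\Omega\|R_{a^-}-\exp(\cD_2u)*R_{a^+}\|\le C\delta^{1/4}+o(1).
\end{equation}

\emph{Step 4: averaging over the observed edges.} We use the second moment method for mixtures, as in \cite{IS}. Work conditionally on $\cG$, on $\Omega$. In row $i$, the changed edges form a uniform subset $U_i$ of a set $V_i$ with $|V_i|\ge N/4$. Put $\pi_i=|U_i|/|V_i|\le C(\e+|\Delta_i|/N)$. Then
$$\tilde d_{ij}=\pm p_-^{-1}(\one_{j\in U_i}-\pi_i)\one_{j\in V_i}.$$
Restrict $\tilde d$ to $i,j\le K$, regard $u$ as an operator, and let $\|\cdot\|_{(4)}$ be the Schatten norm. We have $\|\mathsf k\|_{(4)}^4\le\|\mathsf k\|_{\rm op}^2\|\mathsf k\|_2^2\le Ct$ and $\|\tilde d\|_{(4)}^4=\sum_{i,i'}\langle\tilde d_i,\tilde d_{i'}\rangle^2$. The rows are independent and centered, with covariance at most $C\pi_iI$. So a term with $i=i'$ has mean at most $CK^2\pi_i$, and any other term has mean at most $CK\pi_i$. Consequently,
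$$\E\one_\Omega\|u\|_{(4)}^4\le CtN^{-4}K^3\zeta\le C\sqrt\delta.$$
Call $u$ \emph{good} if $\|u\|_{(4)}^4\le\delta^{1/4}$. This fails on $\Omega$ with probability at most $C\delta^{1/4}$. By Lemma \ref{pos}, the other $u$ contribute at most $C\delta^{1/4}$ to \eqref{goal}.

For good $u$, the measure $\exp(\cD_2u)*\Pi_1$ has a density $\mathcal E_u\in L^2(\Pi_1)$ with integral $1$. The isometry expresses $\langle\mathcal E_u,\mathcal E_{u'}\rangle$ as a sum over pairs of perfect matchings. Decomposing these into cycles gives the usual Gaussian formula
$$\langle\mathcal E_u,\mathcal E_{u'}\rangle=\exp\sum_{k\ge1}\frac{\tr(uu')^k}{2k}\le\exp\Big(\frac12\tr(uu')+\delta^{1/4}\Big)$$
for good $u,u'$. Here we used $|\tr(uu')^k|\le(\|u\|_{(4)}\|u'\|_{(4)})^k$ for $k\ge2$.

Let $u'$ be a conditionally independent copy of $u$. Since $\mathsf k(s,s')\mathsf k(s',s)=0$ almost everywhere,
$$\frac12\tr(uu')=\lambda\sum_{i\le K}\ \sum_{j\in V_i,\,j\le K}(\one_{j\in U_i}-\pi_i)(\one_{j\in U_i'}-\pi_i),$$
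where $\lambda=\|\mathsf k\|_2^2/(Np_-)^2\le\tau$ for small $\gamma_0$. Sampling without replacement is dominated in convex order by sampling with replacement \cite[Theorem 4]{Ho}. So, for $|w_j|\le1$,
$$\E\exp\Big(\lambda\sum_{j\in V_i}(\one_{j\in U_i}-\pi_i)w_j\Big)\le\exp\Big(\lambda^2\pi_i\sum_jw_j^2\Big).$$
Apply this given $U_i'$, for which $\sum w_j^2\le\#\{j\in U_i':j\le K\}+K\pi_i^2$. Then apply the same domination to $U_i'$. We obtain
$$\E[e^{\tr(uu')/2}|\cG]\le e^\Xi,\qquad\Xi=3K\tau^2\sum_{i\le K}\pi_i^2.$$
Moreover, $\E\one_\Omega\Xi\le CK^2\tau^2(\e^2+v/N^2)\le C\delta$. Thus
$$\big\|\E[\mathcal E_u\one_{\rm good}|\cG]-1\big\|_{L^2(\Pi_1)}^2\le e^{\Xi+\delta^{1/4}}-1+2P(u\text{ is not good}|\cG).$$
We use this on $\{\Xi\le\sqrt\delta\}$, whose complement in $\Omega$ has probability at most $C\sqrt\delta$. Since $R_{a^+}$ is $\Pi_1$ times a probability measure, this bound and \eqref{st3} show that \eqref{goal} is at most $C\delta^{1/8}+o(1)$. Choosing $\delta$ small and $N_0$ large completes the proof. \qed

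\subsection{The first example}
Let $b_\pm$ be the Binomial$(N,p_\pm)$ probabilities, and let $\varphi_\pm$ be the Gaussian densities with the same means and variances. Write $z$ for the standardized value of $k$. For $|z|\le N^{1/8}$, Stirling's formula gives
$$\log\frac{b_\pm(k)}{\varphi_\pm(k)}=O\Big(\frac{\e(1+|z|^3)}{\sqrt N}+\frac{1+z^4}N\Big).$$
Both tails are $O(e^{-cN^{1/4}})$. Therefore
\begin{equation}\label{llt}
\sum_{k\in\mathbb Z}\big(\sqrt{b_\pm(k)}-\sqrt{\varphi_\pm(k)}\big)^2\le C(\e^2/N+N^{-2}).
\end{equation}
From now on, $\gamma_0$ and $\delta$ are fixed, and constants may depend on $q$.

\begin{lemma}\label{ex1}
In case (I), assume that $K$ is large, that $\tau\le K^{-1/(q+1)}$, and that
$$\e=c\min\Big\{1,\ \frac1{\sqrt K}+\frac N{t\sqrt K},\ \frac1{K\tau}\Big\}$$
with $c$ small. Then $\|P_+-P_-\|\le1$.
\end{lemma}

\begin{proof}
Let $b^2=\delta/(16\tau)$. For $x\in\R$, let $\mathsf Q_x$ be the law of two independent objects $y$ and $\eta$. Here $y$ is $\mathcal N(x,b^2)$, and $\eta$ is a Poisson process with intensity $1+\vartheta(x/N)(m_-(s)-5)$. The function $\vartheta:\R\to[-1,4]$ is smooth, has bounded derivatives, and is the identity on $[0,3]$. The Gaussian and Poisson isometries give
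\begin{equation}\label{der}
\int(\partial_x^r\mathsf Q_x)^2/\mathsf Q_x\le C_r\tau^r,\qquad r\ge1.
\end{equation}
Put $\mathsf Q^\pm=\sum_kb_\pm(k)\mathsf Q_{k/p_\pm}$. We bound $H_0=H(\mathsf Q^+,\mathsf Q^-)$ in three steps.

First, replace $b_\pm$ by $\varphi_\pm$, using \eqref{llt}.

Second, replace the sum by $\int\mathsf Q_x\,\mathcal N(N,N\sigma_\pm^2)(dx)$. The Euler--Maclaurin formula bounds the error, in total variation, by $C_r$ times the integral of the norm of the $r$-th derivative of the integrand. By \eqref{der}, this is at most $C_r(N^{-1/2}+\sqrt\tau)^r$. For $r=\lceil4(q+1)\rceil$, it is at most $CK^{-2}$, and so is the squared Hellinger distance.

Third, consider the Fisher information of this Gaussian mixture in $\sigma^2$. It is bounded by that of the Gaussian law, hence by $C$. The derivative of the mixture in $\sigma^2$ is the mixture of $\frac N2\partial_x^2\mathsf Q_x$. By Cauchy--Schwarz and \eqref{der}, the information is thus also at most $CN^2\tau^2$. As $|\sigma_+^2-\sigma_-^2|\le C\e$, we conclude that
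$$KH_0^2\le C\big(\e^2+K^{-1}+K\e^2\min\{1,t^2/N^2\}\big).$$
This is as small as we wish.

Draw $(y,\eta)$ from the normalized measure $\mathsf Q^+\wedge\mathsf Q^-$. Then draw $S^+$ and $S^-$ from their respective posterior laws given $(y,\eta)$. The law of $(S^\pm,y,\eta)$ is within Hellinger distance $2H_0$ of its law in the model $\pm$, and is at most twice that law. This proves (a) and (b).

In the model $\pm$, the variable $S/p_\pm-y$ is centered with variance $b^2$. So $\E\Delta^2\le8b^2$, and Cauchy--Schwarz gives $|\E\Delta|\le CbH_0$. This proves (c), and Proposition \ref{red} applies.
\end{proof}

\subsection{The second example}
\begin{lemma}\label{ex2}
In case (II), assume that $K$ is large, that $2N\e$ is an integer, and that $h\ge\sqrt K/N$. If $\e$, $\e K\tau$ and $\e^2(Kh+K^2\tau/h)$ are small enough, then $\|P_+-P_-\|\le1$.
\end{lemma}

\begin{proof}
Let $(S^+,\eta)$ have law $\mathsf P_+$, and put $S^-=\max\{S^+-2N\e,0\}$. Outside an event of probability $e^{-cN}$, we have $S^--Np_-=S^+-Np_+$. Call this common value $Y$. Then $\Delta=Y(1/p_--1/p_+)$. It follows that $\E\Delta^2\le C\e^2N+Ce^{-cN}$ and $|\E\Delta|\le Ce^{-cN}$, which gives (c). Condition (b) is immediate.

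Since $p_+(1-p_+)=p_-(1-p_-)$, we have $\varphi_+(k+2N\e)=\varphi_-(k)$. By \eqref{llt}, the law of $S^-$ is within squared Hellinger distance $C(\e^2/N+N^{-2})$ of $b_-$.

The two parameters have the same $\Lambda$ and $m_\infty$, so the intensities \eqref{eta} differ by
$$m_+-m_-+\frac YN\Big(\frac{m_+-m_\infty}{p_+}-\frac{m_--m_\infty}{p_-}\Big).$$
By \eqref{II}, the expected squared $L^2$ norm of this function is at most $C\e^2(h+1/N)$. This also bounds the squared Hellinger distance between the two Poisson laws. Hence $KH^2\le C(\e^2Kh+\e^2+1/N)$, which gives (a).
\end{proof}

\subsection{Conclusion}
If both parameters lie in $\Theta$ and $\|P_+-P_-\|\le1$, then Le Cam's two point bound gives $\mathcal R_{N,K,t}\ge\e/2$. For small $\gamma_0$ and $B\ge B_0=1/\gamma_0$, the parameters lie in $\Theta$ in case (I). By \eqref{II} and the definition of $g_+$, they also do in case (II), provided that $\e/h\le M$ and $\e h^q\le1$.

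We always have $\mathcal R_{N,K,t}\ge c/N$. To see this, fix $(\mu,\phi)$, reveal the graph, and compare $p=1/2\pm c/N$. We may therefore assume that $N$ is large. We may also round $\e$ down to a multiple of $1/(2N)$ in Lemma \ref{ex2}. The risk is nonincreasing in $K$, and $r_{N,K,t}\ge1/K$. So we may assume that $K$ is large.

Suppose first that $\tau\ge K^{-1/(q+1)}$. Use Lemma \ref{ex2} with $h=1/\tau$ and $\e=c/(K\tau)$. Then
$$\e K\tau=c,\qquad\frac{\e^2K^2\tau}h=c^2,\qquad\e^2Kh=\frac{c^2}{K\tau^3}\le c^2,\qquad\e h^q\le c,\qquad\frac\e h\le c.$$
Thus $\mathcal R_{N,K,t}\ge c/(K\tau)\ge c\,r_{N,K,t}$.

Suppose now that $\tau\le K^{-1/(q+1)}$. Lemma \ref{ex1} gives
$$\mathcal R_{N,K,t}\ge c\min\Big\{1,\ \frac1{\sqrt K}+\frac N{t\sqrt K},\ \frac1{K\tau}\Big\}.$$
If $K\tau\ge1$, this suffices, because $\rho\le K^{-1/2}$. If $K\tau\le1$, we also use Lemma \ref{ex2} with
$$h=\max\{\sqrt{K\tau},\ (KM^2)^{-1/3},\ K^{-1}\}\le1,\qquad\e=\frac c{\sqrt{Kh}}=c\min\{1,\rho\}.$$
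Here $h\ge\sqrt K/N$, $\e K\tau\le c$, $\e^2(Kh+K^2\tau/h)\le2c^2$, $\e/h\le cM$ and $\e h^q\le c$. So $\mathcal R_{N,K,t}\ge c\min\{1,\rho\}$. The larger of the last two lower bounds is at least $c\,r_{N,K,t}$. This completes the proof of Theorem \ref{th2}. \qed

\end{document}
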